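\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}^{1,2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}

\title{Prescribing Morse scalar curvatures:\\ a short proof of the classification of subcritical blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The equation for a conformal metric with scalar curvature $K$ has critical growth, and solutions of its subcritical approximations may concentrate. Let the dimension be at least five, the Yamabe invariant positive, and $K$ a positive Morse function whose Laplacian does not vanish at critical points. Malchiodi and Mayer showed that the concentrating solutions with bounded energy and zero weak limit correspond bijectively to the non-empty sets of critical points of $K$ with negative Laplacian. They also proved non-degeneracy and found the Morse indices. We give a short proof of the whole statement, including the exclusion of towers and clusters, from a single leading-order expansion of the gradient of the energy.
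\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold with scalar curvature $R_g$, and let $c_n=\frac{4(n-1)}{n-2}$. The metric $u^{\frac4{n-2}}g$ has scalar curvature $K$ exactly when $u$ solves the case $\tau=0$ of
\begin{equation}\label{eq:main}
-c_n\Delta u+R_gu=Ku^{p},\qquad u>0,\qquad p=\frac{n+2}{n-2}-\tau .
\end{equation}
The study of this problem goes back to Kazdan and Warner \cite{KW}, who showed that on the sphere it need not be solvable. Up to multiplicative constants, the solutions of \eqref{eq:main} are the positive critical points of
$$
J_\tau(u)=\frac{\int_M (c_n|\nabla u|^2+R_gu^2)}{\big(\int_M K|u|^{p+1}\big)^{\frac2{p+1}}}.
$$
For $\tau>0$ the variational problem is compact. One is therefore led to ask which solutions are lost as $\tau\to0$. We consider smooth positive Morse functions $K$ such that
\begin{equation}\label{eq:nd}
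\Delta K(x)\ne0\quad\text{whenever}\quad\nabla K(x)=0,
\end{equation}
and we write $\cC=\{\nabla K=0\}\cap\{\Delta K<0\}$ and $m(\cdot,\cdot)$ for the Morse index.

On $S^3$, Bahri and Coron \cite{BC} obtained solutions from a count of the points of $\cC$ by index. There a diverging sequence forms only one bubble, located at a point of $\cC$, see \cite{CGY,Li1,SZ}. In dimension four several bubbles can coexist, subject to a condition on their interactions, see \cite{BCCH,Li2}. For $n\ge5$, Malchiodi and Mayer determined all blow-ups of bounded energy and zero weak limit. They derived necessary conditions in \cite{MM1}, proved existence, uniqueness and the index formula in \cite{MM2}, and gave applications to the critical equation in \cite{MM4}. Half spheres and non-zero weak limits were later treated in \cite{AB} and \cite{ABE}.

Our purpose is to give a simpler proof of Theorem 1 of \cite{MM2}, including the part which is taken there from \cite{MM1}. Fix a smooth symmetric function $\rho$ on $M\times M$ which equals the squared distance $d^2$ near the diagonal and is positive off the diagonal. The \emph{bubble} with center $a$ and width $\mu$ is
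\begin{equation}\label{eq:B}
B_{a,\mu}=\Big(\frac{\mu}{\mu^2+\rho(a,\cdot)}\Big)^{\frac{n-2}2}.
\end{equation}

\begin{thm}[Malchiodi--Mayer]\label{t:main}
Let $n\ge5$, let $(M,g)$ have positive Yamabe invariant, and let $K$ be a positive Morse function satisfying \eqref{eq:nd}. For all small $\tau>0$ and every non-empty set $X=\{x_1,\dots,x_q\}\subseteq\cC$ there is a solution $u_{\tau,X}$ of \eqref{eq:main}, and these solutions have the following properties.
\begin{enumerate}[label=(\roman*)]
\item As $\tau\to0$, $u_{\tau,X}$ tends weakly to zero and develops one simple bubble at each $x_i$:
$$
\Big\|u_{\tau,X}-\sum_{i=1}^q\Big(\frac{4n(n-1)}{K(x_i)}\Big)^{\frac{n-2}4}B_{x_i,\bar s_i\sqrt\tau}\Big\|_{W^{1,2}}\to0,
\qquad \bar s_i=(n-2)\sqrt{\frac{K(x_i)}{-2\Delta K(x_i)}}.
$$
\item Up to scaling, $u_{\tau,X}$ is a non-degenerate critical point of $J_\tau$, and
$$
m(J_\tau,u_{\tau,X})=q-1+\sum_{i=1}^q\big(n-m(K,x_i)\big).
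$$
\item Let $u_j$ solve \eqref{eq:main} with $0\le\tau_j\to0$. If $J_{\tau_j}(u_j)$ is bounded and $u_j\rightharpoonup0$ in $W^{1,2}(M)$, then for all large $j$ we have $\tau_j>0$ and $u_j=u_{\tau_j,X_j}$ for some non-empty $X_j\subseteq\cC$.
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Part (iii) contains both the converse and the uniqueness assertion of \cite{MM2}. Indeed, if $u_j$ concentrates precisely on $X$, then (i) forces $X_j=X$ for large $j$. Simple bubbling is meant in the $W^{1,2}$ sense, as in Remark 1.1 of \cite{MM2}, where $\lambda=1/\mu$.
\item The papers \cite{MM1,MM2} also contain higher-order expansions of the parameters, and gradient bounds at functions which are not solutions. These are not part of the theorem, and we neither use nor recover them.
\end{enumerate}
\end{remark}

The framework of the proof is classical. The decomposition into bubbles follows Struwe \cite{St}. The interaction coefficients, the optimal choice of parameters and the coercivity transversally to the bubbles come from Bahri, Coron and Rey \cite{Ba,BC,Rey}. Bubbles built on the geodesic distance, and the cancellation of their curvature term, are due to Aubin \cite{Au}. Reading the index from a function of finitely many variables is familiar from \cite{BLR,AM}. The balancing conditions which we use, and the device of ordering the bubbles by width, appear in \cite{MM1} and have their origin in \cite{Ba}. We prove what we need of all this. Besides basic elliptic theory we quote only three facts about $\R^n$, listed in Section \ref{s:prel}.

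The argument is shorter than that of \cite{MM1,MM2} for three reasons.
\begin{itemize}
\item There is one expansion, Proposition \ref{p:exp}, and it is needed only to leading order. The amplitude of a bubble is a fixed function of its center and width. Green's functions and conformal normal coordinates do not appear.
\item Every bubble is compared with the widest one only. This replaces the cascade of estimates by which \cite{MM1} excludes towers and clusters with the single inequality \eqref{eq:key}.
\item We do not solve for a transversal correction, and we do not expand the Hessian along the bubbles. After the transversal variable is rescaled by $\sqrt\tau$, the Hessian becomes block diagonal in the limit, and its finite-dimensional block follows from the expansion of the gradient by the Arzel\`a--Ascoli theorem. One contraction then gives existence, uniqueness, non-degeneracy and the index.
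\end{itemize}

Section \ref{s:prel} introduces the approximate solutions and states the expansion. Section \ref{s:blow} describes an arbitrary blow-up. Section \ref{s:ex} proves (i) and (iii), and Section \ref{s:2nd} proves (ii). The expansion is proved in the Appendix.

\section{Preliminaries}\label{s:prel}

We divide \eqref{eq:main} by $c_n$ and rename $K/c_n$ as $K$. The equation becomes $Lu=Ku^p$ with $L=-\Delta+R_g/c_n$. Since the Yamabe invariant is positive, $\langle u,v\rangle=\int uLv$ is a scalar product on $W^{1,2}(M)$ whose norm $\|\cdot\|$ is equivalent to the usual one. Set
$$
k=\frac{n-2}2,\qquad p_0=\frac{n+2}{n-2},\qquad 2^*=\frac{2n}{n-2},\qquad \|\cdot\|_*=\|\cdot\|_{L^{2n/(n+2)}},
$$
so that $|\int fv|\lesssim\|f\|_*\|v\|$. We work with
$$
I(u)=\frac12\|u\|^2-\frac1{p+1}\int Ku_+^{p+1}.
$$
This functional is $C^2$, and $I''$ is H\"older continuous on bounded sets, uniformly for small $\tau$. Bilinear forms are identified with operators through $\langle\cdot,\cdot\rangle$. The non-zero critical points of $I$ are the solutions of \eqref{eq:main}, as one sees by testing with $u_-$ and using elliptic regularity and the maximum principle. A solution satisfies $\|u\|^2=\int Ku^{p+1}$. Hence $\|u\|\gtrsim1$, and a bound on $J_\tau(u)$ is equivalent to a bound on $\|u\|$.

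On $\R^n$ let $\cD=\{W\in L^{2^*}:\nabla W\in L^2\}$, with the Dirichlet scalar product, and let
$$
V=(1+|y|^2)^{-k},\qquad V_0=-kV-y\cdot\nabla V,\qquad V_l=-\partial_lV\quad(1\le l\le n).
$$
We quote the following results.
\begin{enumerate}[label=(F\arabic*)]
\item \cite{So,Ge} If $w_j$ is bounded in $\cD$ and does not tend to zero in $L^{2^*}$, there are $z_j\in\R^n$ and $\mu_j>0$ such that a subsequence of $\mu_j^kw_j(z_j+\mu_j\,\cdot)$ has a non-zero weak limit.
\item \cite{CGS}, with \cite{Tr} for regularity. The non-zero solutions $0\le W\in\cD$ of $-\Delta W=n(n-2)W^{p_0}$ are the functions $s^{-k}V((y-z)/s)$ with $s>0$, $z\in\R^n$.
\item \cite{Rey,BE} The functions $V,V_0,\dots,V_n$ are mutually orthogonal in $\cD$. If $W\in\cD$ is orthogonal to all of them, then
$$
n(n+2)\int V^{p_0-1}W^2\le\frac n{n+4}\int|\nabla W|^2 .
$$
\end{enumerate}

\noindent{\bf Notation.} We work with sequences, omit their index, and pass to subsequences freely. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ are independent of that index.

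A \emph{scale} is a sequence $(a,\mu)$ in $M\times(0,1)$ with $a$ convergent and $\mu\to0$. We describe $a$ by normal coordinates $a^1,\dots,a^n$ centered at $\lim a$, and identify $T_aM$ with $\R^n$ by orthonormalizing the coordinate frame. If $w$ is bounded in $W^{1,2}(M)$, a subsequence of $\mu^kw(\exp_a\mu y)$ converges weakly in $W^{1,2}_{loc}(\R^n)$ to an element of $\cD$, the \emph{profile} of $w$ at that scale. Given several scales $(a_i,\mu_i)$, put $B_i=B_{a_i,\mu_i}$ and
$$
\ell_i=\big(\mu_i^2+\rho(a_i,\cdot)\big)^{\frac12},\qquad
\eps_{ij}=\Big(\frac{\mu_i\mu_j}{\mu_i^2+\mu_j^2+\rho(a_i,a_j)}\Big)^k\quad(i\ne j).
$$
Two scales are \emph{separated} if $\eps_{ij}\to0$. Otherwise $\mu_i\simeq\mu_j$ and $d(a_i,a_j)\lesssim\mu_i$ along a subsequence, and the profiles at the two scales differ only by a similarity of $\R^n$ and a positive factor.

\begin{definition}
A \emph{configuration} consists of a sequence $0\le\tau\to0$ and pairwise separated scales $(a_i,\mu_i)$, $1\le i\le q$, with $\mu_i^\tau\gtrsim1$. To it we associate
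$$
\alpha_i=\Big(\frac{n(n-2)}{K(a_i)\mu_i^{k\tau}}\Big)^{\frac1{p-1}},\qquad
\varphi_i=\alpha_iB_i,\qquad \Phi=\sum_i\varphi_i,\qquad E=I(\Phi),
$$
and the small quantity
$$
\delta=\tau+\sum_i\big(\mu_i^2+\mu_i|\nabla K(a_i)|\big)+\sum_{i\ne j}\eps_{ij}.
$$
We set $D_{i,0}=\mu_i\partial_{\mu_i}$ and $D_{i,l}=\mu_i\partial_{a_i^l}$ for $1\le l\le n$. The letter $D$ stands for any of these operators, and $D^\nu$ for any product of $\nu\ge0$ of them.
\end{definition}

Since $\mu_i^k\lesssim B_i\le\mu_i^{-k}$, we have $\alpha_i\simeq1$ and $\varphi_i^\tau\simeq1$. So in upper bounds we may replace $\varphi_i$ by $B_i$, and $p$ by $p_0$ in its exponent. We drop the index $i$ when only one bubble is involved. Differentiating $B=\mu^k(\mu^2+\rho)^{-k}$ gives
\begin{equation}\label{eq:LB}
LB=n(n-2)B^{p_0}+eB,\qquad
e=\frac{R_g}{c_n}+k\,\frac{\Delta\rho-2n}{\ell^2}-k(k+1)\frac{|\nabla\rho|^2-4\rho}{\ell^4}.
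\end{equation}
The last numerator vanishes near the diagonal. In normal coordinates $x$ at $a$ we have $\sqrt{\det g}=1-\frac16\Ric_a(x,x)+O(|x|^3)$, and hence
\begin{equation}\label{eq:ric}
\Delta\rho-2n=2x\cdot\nabla\log\sqrt{\det g}=-\tfrac23\Ric_a(x,x)+O(|x|^3).
\end{equation}

\begin{lemma}\label{l:basic}
Along a configuration the following hold.
\begin{enumerate}[label=(\roman*)]
\item $|D^\nu B_i|+|D^\nu\varphi_i|\lesssim B_i$, \ $|D^\nu e_i|\lesssim1$, \ $\|B_i\|_*\lesssim\mu_i^{3/2}$ \ and \ $\|D^\nu\varphi_i\|\lesssim1$.
\item $\int B_i^{2^*-b}B_j^b\lesssim\eps_{ij}^b$ for $0<b<\frac n{n-2}$. This is true for any two scales.
\item If $w$ is bounded in $W^{1,2}(M)$ and has profile $W_i$ at $(a_i,\mu_i)$, then
$$
\langle w,\varphi_i\rangle=\alpha_i\!\int\nabla W_i\cdot\nabla V+o(1),\qquad
\langle w,D_{i,l}\varphi_i\rangle=\alpha_i\!\int\nabla W_i\cdot\nabla V_l+o(1),
$$
and $\sum_i\int|\nabla W_i|^2\le\liminf\|w\|^2$.
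\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a smooth function on $M\times M$ vanishes to order $j$ on the diagonal, then $D^\nu$ of it is $O(\ell^j)$. Thus $|D^\nu\ell^2|\lesssim\ell^2$. Also $D^\nu\alpha=o(1)$ for $\nu\ge1$. The pointwise bounds follow. As $k\ge\frac32$, we have $B\le\mu^{3/2}\ell^{-k-3/2}$, and $\|d(a,\cdot)^{-\beta}\|_*$ is bounded for $\beta<k+2$. This gives the third bound. The fourth follows from
\begin{equation}\label{eq:LD}
LD^\nu\varphi=n(n-2)D^\nu(\alpha B^{p_0})+O(B)=O(B^{p_0}+B).
\end{equation}

(ii) Let $r=\mu_i+\mu_j+d(a_i,a_j)$. Then $\eps_{ij}\simeq(\mu_i\mu_j/r^2)^k$, and $\max(\ell_i,\ell_j)\ge cr$ on $M$ for some $c>0$. Since $2kb<n$, the set $\{\ell_j\ge cr\}$ contributes at most a constant times
$$
(\mu_j/r^2)^{kb}\int B_i^{2^*-b}\lesssim(\mu_j/r^2)^{kb}\mu_i^{kb}\simeq\eps_{ij}^b,
$$
and its complement at most a constant times
$$
(\mu_i/r^2)^{n-kb}\int_{\ell_j<cr}B_j^b\lesssim(\mu_i/r^2)^{n-kb}\mu_j^{kb}r^{n-2kb}\simeq(\mu_i/r)^{n-2kb}\eps_{ij}^b .
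$$

(iii) At $\exp_a(\mu y)$ we have $\rho=\mu^2|y|^2$ and $\nabla_a\rho=-2\mu y$. Therefore, locally uniformly in $y$,
\begin{equation}\label{eq:resc}
\mu_i^k\varphi_i=\alpha_iV,\qquad \mu_i^kD_{i,l}\varphi_i=\alpha_iV_l+o(1).
\end{equation}
Multiply \eqref{eq:LD}, for $\nu=0,1$, by $w$ and rescale. The term $O(B)$ is negligible by (i), and $B^{p_0}$ is small in $\|\cdot\|_*$ where $|y|$ is large. Since $-\Delta V=n(n-2)V^{p_0}$ and $-\Delta V_l=n(n+2)V^{p_0-1}V_l$, we obtain the two formulas.

For the inequality take $\psi_i\in C_c^\infty(\R^n)$ and define $\tilde\psi_i$ on $M$ by $\tilde\psi_i(\exp_{a_i}\mu_iy)=\mu_i^{-k}\psi_i(y)$, extended by zero. Then $|\tilde\psi_i|\lesssim B_i$ and $|L\tilde\psi_i|\lesssim B_i^{p_0}$, so $\langle\tilde\psi_i,\tilde\psi_j\rangle\to0$ for $i\neq j$ by (ii). Hence
$$
0\le\Big\|w-\sum_i\tilde\psi_i\Big\|^2=\|w\|^2-\sum_i\int\big(2\nabla W_i\cdot\nabla\psi_i-|\nabla\psi_i|^2\big)+o(1).
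$$
Pass to the limit, and then let $\psi_i\to W_i$ in $\cD$.
\end{proof}

By (ii) with $b=1$, the functions $\varphi_j$ and $D\varphi_j$ have zero profile at every scale separated from $(a_j,\mu_j)$. With (iii), \eqref{eq:resc} and (F3), this shows that
\begin{equation}\label{eq:orth}
\text{the functions $\varphi_i$, $D_{i,l}\varphi_i$ have norms $\simeq1$ and mutual scalar products $o(1)$.}
\end{equation}

The error made by $\Phi$ in the equation is
$$
\cR=L\Phi-K\Phi^p=\sum_i\cR_i-KT,\qquad\text{where}\quad \cR_i=L\varphi_i-K\varphi_i^p,\quad T=\Phi^p-\sum_i\varphi_i^p\ge0 .
$$
The next proposition is the only expansion that we need. Its proof, in the Appendix, uses nothing beyond the material above.

\begin{proposition}\label{p:exp}
Along a configuration, for each $\nu\ge0$,
\begin{equation}\label{eq:bounds}
\|D^\nu\cR_i\|_*+\|D^\nu T\|_*=o(\sqrt\delta),\qquad |D^{\nu+1}E|\lesssim\delta .
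\end{equation}
Moreover, with a constant $S=S(n)>0$,
\begin{align}
-\mu_i\partial_{\mu_i}E&=S\alpha_i^2\Big(k\tau+\frac{\mu_i^2\,\Delta K(a_i)}{2kK(a_i)}\Big)+\sum_{j\ne i}b_{ij}\eps_{ij}+o(\delta),\label{eq:dmu}\\
-\mu_i\nabla_{a_i}E&=S\alpha_i^2\,\frac{\mu_i\nabla K(a_i)}{K(a_i)}+O\Big(\sum_{j\ne i}\eps_{ij}\Big)+o(\delta).\label{eq:da}
\end{align}
The coefficients $b_{ij}$ are bounded, and $b_{ij}\ge c>0$ if $\mu_i\le\mu_j$.
\end{proposition}

Two further lemmas control the directions transversal to the bubbles.

\begin{lemma}\label{l:taylor}
Along a configuration and for $\|v\|\le1$,
\begin{equation}\label{eq:taylor}
I(\Phi+v)=E+\int\cR v+\frac12\|v\|^2-\cN,
\end{equation}
where $|D\cN|+|D^2\cN|\lesssim\|v\|^2$ and $\|D\partial_v\cN\|\lesssim\|v\|$. Here $D$ acts with $v$ held fixed.
\end{lemma}

\begin{proof}
The identity holds with $\cN=\int Kh(\Phi,v)$ and $h(\phi,v)=\frac1{p+1}\big((\phi+v)_+^{p+1}-\phi^{p+1}\big)-\phi^pv$. For $\phi>0$,
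$$
|\phi\,\partial_\phi h|+|\phi^2\partial_\phi^2h|\lesssim\phi^{p-1}v^2+|v|^{p+1},\qquad
|\phi\,\partial_\phi\partial_vh|\lesssim\phi^{p-1}|v|+|v|^p .
$$
This follows from Taylor's formula if $|v|\le\phi/2$, and holds term by term otherwise. Now use $|D\Phi|+|D^2\Phi|\lesssim\Phi$ and the inequalities of H\"older and Sobolev.
\end{proof}

\begin{lemma}\label{l:linear}
Along a configuration, let $H$ be the orthogonal complement of all the $D_{i,l}\varphi_i$. Eventually the form $I''(\Phi)|_H$ is invertible, with uniformly bounded inverse, and has index $q$.
\end{lemma}

\begin{proof}
Split $H=H_-\oplus H_+$ orthogonally, where $H_+$ consists of the elements orthogonal to all $\varphi_i$. By \eqref{eq:orth}, $H_-$ has a basis of the form $\varphi_i+o(1)$, $1\le i\le q$. Since $T=\sum_i(\Phi^{p-1}\varphi_i-\varphi_i^p)$ is a sum of non-negative terms, \eqref{eq:bounds} gives $\|K\Phi^{p-1}\varphi_i-L\varphi_i\|_*\to0$. Hence
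$$
I''(\Phi)\varphi_i=(1-p_0)\varphi_i+o(1).
$$
So the form is uniformly negative on $H_-$, and its mixed terms tend to zero.

Now take any sequence $w\in H_+$ with $\|w\|=1$. By Lemma \ref{l:basic}(iii), its profiles $W_i$ satisfy the hypothesis of (F3). By subadditivity $\Phi^{p-1}\le\sum_i\varphi_i^{p-1}+T^{1-1/p}$, and the last term tends to zero in $L^{n/2}$ because $\|T\|_*\to0$. At the $i$-th scale the rescaled $w$ converges in $L^2_{loc}$, while $\varphi_i^{p-1}$ is small in $L^{n/2}$ where $|y|$ is large. Therefore
$$
\limsup\,p\!\int K\Phi^{p-1}w^2\le n(n+2)\sum_i\int V^{p_0-1}W_i^2\le\frac n{n+4}\sum_i\int|\nabla W_i|^2\le\frac n{n+4}.
$$
Thus the form is uniformly positive on $H_+$.
\end{proof}

\section{Blow-up analysis}\label{s:blow}

In this section $u$ is a sequence of solutions with $0\le\tau\to0$, bounded in $W^{1,2}(M)$ and tending weakly to zero. We first decompose it in the manner of \cite{St,BC}.

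\begin{lemma}\label{l:dec}
Along a subsequence there is a configuration with $q\ge1$ such that $v=u-\Phi$ belongs to $H$ and $\|v\|\to0$.
\end{lemma}

\begin{proof}
Suppose that we have a configuration of $j\ge0$ scales, at each of which $w=u-\sum_{i\le j}\varphi_i$ has zero profile. Note that $w\rightharpoonup0$. Assume that $w$ does not tend to zero in $L^{2^*}$, and apply (F1) in a chart, after multiplying $w$ by a suitable member of a partition of unity. The dilation parameters tend to zero because $w\to0$ in $L^2$. So $w$ has a profile $W\ne0$ at some scale $(a,\mu)$.

This scale is separated from the previous ones, since at those the profile of $w$ vanishes. Hence $W$ is also the profile of $u$. Rescaling the equation, we find
$$
W\ge0,\qquad-\Delta W=\kappa W^{p_0},\qquad \kappa=\lim K(a)\mu^{k\tau}\in[0,\max K].
$$
As $\cD$ contains no non-zero harmonic function, $\kappa>0$, that is, $\mu^\tau\gtrsim1$. By (F2), after replacing $(a,\mu)$ with $(\exp_a\mu z,s\mu)$ for suitable fixed $z$ and $s$, we have $W=(n(n-2)/\kappa)^{1/(p_0-1)}V$. This is the profile of the function $\varphi_{j+1}$ attached to the new scale. We have thus reached the initial situation with $j+1$ scales.

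The profiles of $u$ so obtained have Dirichlet norms bounded below in terms of $n$ and $\max K$. By Lemma \ref{l:basic}(iii) the process stops, at $j=q$ say, and then $w\to0$ in $L^{2^*}$. Since $\|Lw\|_*$ is bounded, $\|w\|^2=\int wLw\to0$. Also $q\ge1$, because $\|u\|\gtrsim1$.

Finally, minimize $\|u-\Phi'\|$ over the parameters with $d(a_i',a_i)\le\mu_i$ and $\frac12\le\mu_i'/\mu_i\le2$. The minimizers form a configuration with $\|\Phi'-\Phi\|\le2\|w\|\to0$. Comparing profiles gives $\mu_i'/\mu_i\to1$ and $d(a_i',a_i)=o(\mu_i)$. So the minimum is interior, and $u-\Phi'$ is orthogonal to all $D\Phi'$.
\end{proof}

\begin{proposition}\label{p:blow}
Along a subsequence, $\tau>0$ and there are distinct points $x_1,\dots,x_q\in\cC$ such that the configuration of Lemma \ref{l:dec} satisfies
$$
\mu_i=(\bar s_i+o(1))\sqrt\tau,\qquad d(a_i,x_i)=o(\sqrt\tau),\qquad\|v\|=o(\sqrt\tau).
$$
\end{proposition}

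\begin{proof}
We have $0=I'(\Phi+v)=I'(\Phi)+I''(\Phi)v+o(\|v\|)$. Lemma \ref{l:linear} and \eqref{eq:bounds} therefore give $\|v\|\lesssim\|\cR\|_*=o(\sqrt\delta)$. Apply $D$ to \eqref{eq:taylor}. The left-hand side gives $I'(u)D\Phi=0$, so
$$
DE=-\int (D\cR)\,v+D\cN=o(\delta).
$$
Thus the right-hand sides of \eqref{eq:dmu} and \eqref{eq:da} are $o(\delta)$.

Order the bubbles so that $\mu_1\le\dots\le\mu_q$. By \eqref{eq:dmu} and the sign of $b_{ij}$,
$$
\tau+\sum_{j>i}\eps_{ij}\lesssim\mu_i^2+\sum_{j<i}\eps_{ji}+o(\delta).
$$
Induction on $i$, followed by \eqref{eq:da}, yields for every $i$
\begin{equation}\label{eq:key}
\tau+\sum_{j\ne i}\eps_{ij}+\mu_i|\nabla K(a_i)|\lesssim\mu_i^2+o(\delta).
\end{equation}
Summing over $i$ we get $\delta\simeq\mu_q^2$.

We may assume that all ratios $\mu_i/\mu_q$ converge. Call $i$ \emph{wide} if the limit is positive, and put $x_i=\lim a_i$. For wide $i$, \eqref{eq:key} gives $|\nabla K(a_i)|\lesssim\mu_q$. So $x_i$ is a critical point and, as $K$ is Morse, $d(a_i,x_i)\lesssim\mu_q$. If two wide indices had the same limit point, we would have $\eps_{ij}\simeq1$, contrary to separation. Hence their limits are distinct, and $\eps_{ij}\lesssim\mu_q^{n-2}=o(\mu_q^2)$. If instead one of $i,j$ is not wide, then $\eps_{ij}=o(\mu_q^2)$ by \eqref{eq:key}.

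So all interactions are $o(\mu_q^2)$, and \eqref{eq:dmu}, \eqref{eq:da} reduce to
$$
2k^2\tau=-\mu_i^2\,\frac{\Delta K(x_i)}{K(x_i)}+o(\mu_q^2),\qquad \mu_i\nabla K(a_i)=o(\mu_q^2)\qquad(1\le i\le q).
$$
For $i=q$ the first relation and \eqref{eq:nd} show that $\tau\simeq\mu_q^2$. The same relation then shows, for every $i$, that $i$ is wide, that $\Delta K(x_i)<0$ and that $\mu_i^2/\tau\to\bar s_i^2$. The second relation gives $d(a_i,x_i)=o(\sqrt\tau)$. Finally $\delta\simeq\tau$ gives the bound on $v$.
\end{proof}

\section{Existence and uniqueness of subcritical solutions}\label{s:ex}

Fix $X=\{x_1,\dots,x_q\}\subseteq\cC$. For $\tau>0$ and $t=(\xi_i,s_i)_{i\le q}\in(\R^n\times\R_+)^q$, let $\Phi_t$ be the function $\Phi$ with parameters
$$
a_i=\exp_{x_i}(\sqrt\tau\,\xi_i),\qquad\mu_i=\sqrt\tau\,s_i .
$$
Every sequence with $\tau\to0$ and $t$ in a compact set is a configuration, for which
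$$
\eps_{ij}\lesssim\tau^k=o(\tau),\qquad \delta\simeq\tau,\qquad \alpha_i\to\bar\alpha_i=\big(n(n-2)/K(x_i)\big)^{\frac{n-2}4}.
$$
The estimates of Section \ref{s:prel} therefore hold locally uniformly in $t$. They apply to $t$-derivatives, since $s_i\partial_{s_i}=D_{i,0}$ and $s_i\partial_{\xi_i^l}=D_{i,l}$. In particular \eqref{eq:dmu} and \eqref{eq:da} say that $\tau^{-1}\partial_tE\to G'$ locally uniformly, where
$$
G(t)=-S\sum_i\bar\alpha_i^2\Big(k\log s_i+\frac{\Delta K(x_i)}{4kK(x_i)}\,s_i^2+\frac{\nabla^2K(x_i)(\xi_i,\xi_i)}{2K(x_i)}\Big).
$$
By \eqref{eq:bounds}, the maps $\tau^{-1}\partial_tE$ are locally bounded in $C^2$. The Arzel\`a--Ascoli theorem then gives
\begin{equation}\label{eq:C2}
\tau^{-1}\partial_t^2E\to G''\quad\text{locally uniformly.}
\end{equation}
The point $\bar t=(0,\bar s_i)_{i\le q}$ is critical for $G$. The Hessian there is block diagonal, with a positive entry for each $s_i$ and a negative multiple of $\nabla^2K(x_i)$ for each $\xi_i$. Hence
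\begin{equation}\label{eq:indG}
G''(\bar t)\ \text{ is invertible and has index }\ \sum_i\big(n-m(K,x_i)\big).
\end{equation}

From now on $H$ is the space of Lemma \ref{l:linear} at $\Phi_{\bar t}$. It depends on $\tau$ but not on $t$. For $w\in H$ define
$$
\Psi(t,w)=\Phi_t+\sqrt\tau\,w,\qquad F=\tau^{-1}I\circ\Psi,\qquad A=G''(\bar t)\oplus I''(\Phi_{\bar t})|_H .
$$
By \eqref{eq:indG} and Lemma \ref{l:linear}, $A^{-1}$ is bounded uniformly for small $\tau$. Let $U_\eta$ be the closed ball of radius $\eta$ about $\bar z=(\bar t,0)$ in $\R^{q(n+1)}\times H$.

\begin{lemma}\label{l:chart}
If $\eta>0$ is small enough, the following hold as $\tau\to0$.
\begin{enumerate}[label=(\roman*)]
\item $F'(\bar z)\to0$, and eventually $\|A^{-1}(F''-A)\|\le\frac12$ on $U_\eta$.
\item Eventually $\Psi'$ is an isomorphism onto $W^{1,2}(M)$ at each point of $U_\eta$.
\item If $t\to\bar t$ and $\|u-\Phi_t\|=o(\sqrt\tau)$, then $u=\Psi(z)$ with $\|z-\bar z\|\to0$.
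\end{enumerate}
\end{lemma}

\begin{proof}
(i) At $\bar z$ we have $\partial_tF=\tau^{-1}\partial_tE\to G'(\bar t)=0$ and $\|\partial_wF\|\lesssim\tau^{-1/2}\|\cR\|_*\to0$. Lemma \ref{l:taylor} with $v=\sqrt\tau\,w$, together with \eqref{eq:bounds} and \eqref{eq:C2}, gives on $U_\eta$
\begin{align*}
\partial_t^2F&=\tau^{-1}\partial_t^2E+\tau^{-1/2}\!\int(\partial_t^2\cR)\,w+O(\|w\|^2)=G''(t)+o(1)+O(\eta^2),\\
\|\partial_t\partial_wF\|&\lesssim\tau^{-1/2}\|\partial_t\cR\|_*+\|w\|\le o(1)+\eta .
\end{align*}
Moreover $\partial_w^2F=I''(\Psi(t,w))|_H$ and $\|\Psi(t,w)-\Phi_{\bar t}\|\lesssim\eta$. The claim follows from the continuity of $G''$ and the uniform continuity of $I''$.

(ii) Let $\Pi u\in\R^{q(n+1)}$ be the vector of scalar products of $u$ with the $t$-derivatives of $\Phi_t$ at $\bar t$. Then $H=\ker\Pi$. Put $P(t)=\Pi\Phi_t$. The Gram matrix $P'(\bar t)$ has uniformly bounded inverse by \eqref{eq:orth}, and $P''$ is bounded near $\bar t$ by Lemma \ref{l:basic}(i). So $P'(t)$ is invertible for $|t-\bar t|\le\eta$. This means that the $t$-derivatives of $\Phi_t$ form a basis of a complement of $H$.

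(iii) The same bounds make the inverse function theorem for $P$ uniform in $\tau$. Hence there is $t'$ with $P(t')=\Pi u$ and $|t'-t|\lesssim\|u-\Phi_t\|$. Then $u-\Phi_{t'}$ lies in $H$ and has norm $o(\sqrt\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, (i) and (iii)]
Fix $\eta$ as in Lemma \ref{l:chart}. For small $\tau$ the map $z\mapsto z-A^{-1}F'(z)$ is $\frac12$-Lipschitz on $U_\eta$ and moves $\bar z$ by $o(1)$. It is thus a contraction of $U_\eta$. So $F$ has exactly one critical point $z_\tau$ in $U_\eta$, and $\|z_\tau-\bar z\|\to0$. Set
$$
u_{\tau,X}=\Psi(z_\tau).
$$
By Lemma \ref{l:chart}(ii) this is a critical point of $I$. Since $\|u_{\tau,X}-\Phi_{\bar t}\|\to0$, it is non-zero, and hence a solution. As $\alpha_i\to\bar\alpha_i$, we obtain (i) on returning to the original normalization of $K$.

Suppose that (iii) fails along a subsequence. By Proposition \ref{p:blow}, a further subsequence satisfies $\tau>0$ and $\|u-\Phi_t\|=o(\sqrt\tau)$ with $t\to\bar t$, for some fixed $X\subseteq\cC$. By Lemma \ref{l:chart}(iii), eventually $u=\Psi(z)$ with $z\in U_\eta$. Since $I'(u)=0$, the point $z$ is critical for $F$. Hence $z=z_\tau$ and $u=u_{\tau,X}$, a contradiction.
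\end{proof}

\section{The second variation}\label{s:2nd}

Non-degeneracy and the index require no further estimate.

\begin{proof}[Proof of Theorem \ref{t:main}, (ii)]
Let $u=u_{\tau,X}$. By Lemma \ref{l:chart}(i), the segment from $A$ to $F''(z_\tau)$ consists of invertible self-adjoint operators, so its endpoints have the same index. As $I'(u)=0$, the form $\tau F''(z_\tau)$ is the pull-back of $I''(u)$ by the isomorphism $\Psi'(z_\tau)$. By \eqref{eq:indG} and Lemma \ref{l:linear}, $I''(u)$ is therefore invertible with index
$$
q+\sum_i\big(n-m(K,x_i)\big).
$$
The equation gives $I''(u)u=(1-p)u$. So the restriction of $I''(u)$ to $u^\perp$ is invertible, and its index is smaller by one. For $w\in u^\perp$ we have $\int Ku^pw=0$. Using also $\int Ku^{p+1}=\|u\|^2$, we get
$$
J_\tau''(u)[w,w]=\frac{2J_\tau(u)}{\|u\|^2}\Big(\|w\|^2-p\int Ku^{p-1}w^2\Big)=\frac{2J_\tau(u)}{\|u\|^2}\,I''(u)[w,w].
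$$
Finally $J_\tau''(u)u=0$ by scaling invariance. Hence the kernel of $J_\tau''(u)$ is $\R u$, and its index is as stated.
\end{proof}

\section{Appendix: Estimates on sums of bubbles}\label{s:app}

Here we prove Proposition \ref{p:exp}, starting from
\begin{equation}\label{eq:DE}
D_{i,l}E=\int\cR\,D_{i,l}\varphi_i=\sum_j\int\cR_j\,D_{i,l}\varphi_i-\int KT\,D_{i,l}\varphi_i .
\end{equation}
Let $\Omega_i=\{d(a_i,\cdot)\le N\mu_i\}$, where $N$ is large and fixed. Constants depend on $N$ only where indicated. Since $n\ge5$, integration in polar coordinates gives
\begin{equation}\label{eq:norms}
\|B_i\|_{L^2}\lesssim\mu_i,\qquad\|B_i\|_{L^{2^*}}\lesssim1,\qquad\|\ell_i^{-2}B_i\|_*\lesssim1,
\end{equation}
and each of these bounds gains a factor $N^{-1/2}$ if the norm is taken over $M\setminus\Omega_i$.

\medskip
\noindent{\bf The error of one bubble.} By \eqref{eq:LB} and the choice of $\alpha$,
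$$
\cR_i=\alpha\big(eB+n(n-2)fB^{p_0}\big),\qquad f=1-\frac K{K(a)}\Big(\frac\ell\mu\Big)^{2k\tau}.
$$
The function $\log(1-f)=\log K-\log K(a)+2k\tau\log(\ell/\mu)$ is bounded, because $\mu^\tau\gtrsim1$. By Taylor's formula it is $O(\delta\ell^2/\mu^2)$, and its $D$-derivatives of positive order are $O(\delta)$. Hence $|D^\nu f|\lesssim\delta\ell^2/\mu^2$. As $B^{p_0}=\mu^2\ell^{-4}B$, we obtain
\begin{equation}\label{eq:Ri}
|D^\nu\cR_i|\lesssim B_i+\delta\ell_i^{-2}B_i .
\end{equation}
In particular $\|D^\nu\cR_i\|_*\lesssim\mu_i^{3/2}+\delta=o(\sqrt\delta)$. By \eqref{eq:norms} and H\"older's inequality, for all $i$ and $j$,
\begin{equation}\label{eq:tail}
\int|D^\nu\cR_i|\,B_j\lesssim\delta,\qquad\int_{M\setminus\Omega_i}|\cR_i|\,B_j\lesssim N^{-1/2}\delta .
\end{equation}
On $\Omega_i$, \eqref{eq:Ri} gives $|\cR_i|\le C_N\delta B_i^{p_0}$. For $j\ne i$, Lemma \ref{l:basic}(ii) then shows that $\int|\cR_i|B_j\lesssim(C_N\eps_{ij}+N^{-1/2})\delta$. Since $N$ is arbitrary, the terms of the sum in \eqref{eq:DE} with $j\ne i$ are $o(\delta)$.

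\medskip
\noindent{\bf The diagonal term.} At $\exp_a(\mu y)$ with $|y|\le N$, formula \eqref{eq:ric} and Taylor's formula give $e=e_0+o(1)$ and $f=f_0+o(\delta)$, where
\begin{align*}
e_0V&=\frac{R_g(a)}{c_n}V+\frac{\Ric_a(y,y)}{3|y|^2}\;y\cdot\nabla V,\\
f_0&=-k\tau\log(1+|y|^2)-\mu\,\frac{\nabla K(a)\cdot y}{K(a)}-\mu^2\,\frac{\nabla^2K(a)(y,y)}{2K(a)} .
\end{align*}
Using \eqref{eq:resc} and \eqref{eq:tail}, and letting $N\to\infty$, we find
\begin{equation}\label{eq:diag}
\int\cR_i\,D_{i,l}\varphi_i=\alpha^2\int_{\R^n}\big(\mu^2e_0V+n(n-2)f_0V^{p_0}\big)V_l+o(\delta).
\end{equation}
Euler's integral $\int_0^\infty r^{2\beta-1}(1+r^2)^{-\beta-\gamma}dr=\frac{\Gamma(\beta)\Gamma(\gamma)}{2\Gamma(\beta+\gamma)}$ provides the three constants we need:
\begin{equation}\label{eq:const}
\frac{\int|y|^2|\nabla V|^2}{\int V^2}=\frac{n(n+2)}{c_n},\qquad
\frac{\int\frac{|y|^2}{1+|y|^2}V^{2^*}}{\int V^{2^*}}=\frac12,\qquad
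\frac{\int|y|^2V^{2^*}}{\int V^{2^*}}=\frac n{2k}.
\end{equation}

The curvature does not contribute to \eqref{eq:diag}. For $l\ge1$ this is because $e_0V$ is even and $V_l$ is odd. For $l=0$, the identity $\int V\,y\cdot\nabla V=-\frac n2\int V^2$ and \eqref{eq:const} give
$$
\int VV_0=\int V^2,\qquad\int(y\cdot\nabla V)V_0=\Big(\frac{kn}2-\frac{n(n+2)}{c_n}\Big)\int V^2=-\frac{3n}{c_n}\int V^2 .
$$
The spherical mean of $\Ric_a(y,y)/|y|^2$ is $R_g(a)/n$, so $\int e_0VV_0=0$.

For the other term, note that $2^*V^{p_0}V_0=-\operatorname{div}(yV^{2^*})$ and $2^*V^{p_0}V_l=-\partial_l(V^{2^*})$ for $l\geq1$. Integrating by parts and using \eqref{eq:const}, with $S=\frac{n(n-2)}{2^*}\int V^{2^*}$,
\begin{align*}
n(n-2)\int f_0V^{p_0}V_0&=\frac{n(n-2)}{2^*}\int(y\cdot\nabla f_0)V^{2^*}=-S\Big(k\tau+\frac{\mu^2\Delta K(a)}{2kK(a)}\Big),\\
n(n-2)\int f_0V^{p_0}V_l&=\frac{n(n-2)}{2^*}\int(\partial_lf_0)V^{2^*}=-S\,\frac{\mu\,\partial_lK(a)}{K(a)} .
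\end{align*}
These give the first terms in \eqref{eq:dmu} and \eqref{eq:da}.

\medskip
\noindent{\bf Size of the interactions.} If $q=1$, then $T=0$. Otherwise, at a given point of $M$, let $\varphi_{(1)}\ge\varphi_{(2)}\ge\dots$ be the values $\varphi_i$ in decreasing order. Keeping this labelling fixed while differentiating, write
$$
T=\varphi_{(1)}^p\big((1+\zeta)^p-1\big)-\sum_{i>1}\varphi_{(i)}^p,\qquad \zeta=\sum_{i>1}\frac{\varphi_{(i)}}{\varphi_{(1)}}\le q .
$$
Lemma \ref{l:basic}(i) gives $|D^\nu\zeta|\lesssim\zeta$. Hence
\begin{equation}\label{eq:T}
|D^\nu T|\lesssim\varphi_{(1)}^{p-1}\varphi_{(2)}\lesssim\sum_{i\ne j}B_i^{p_0-\theta}B_j^\theta\qquad\text{for every }\theta\in[0,1].
\end{equation}
Put $\sigma=\frac{n-1}{n-2}$, so that $1<\sigma<\frac n{n-2}<\min(2,p)$ for small $\tau$. Taking $\theta=\sigma/2$, and $b=\frac{n\sigma}{n+2}$ in Lemma \ref{l:basic}(ii), we get
$$
\|D^\nu T\|_*\lesssim\delta^{\sigma/2}=o(\sqrt\delta).
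$$
Also $\int|D^\nu T|\,\Phi\lesssim\int\varphi_{(1)}^p\varphi_{(2)}\lesssim\delta$, by the same lemma with $b=1$. Together with \eqref{eq:tail} and Leibniz' rule in \eqref{eq:DE}, this gives $|D^{\nu+1}E|\lesssim\delta$. Thus \eqref{eq:bounds} is proved.

Next we claim that
$$
\Big|T-p\varphi_i^{p-1}\sum_{j\ne i}\varphi_j\Big|\,\varphi_i\lesssim\varphi_{(1)}^{p-1}\varphi_{(2)}^2+\varphi_{(1)}\varphi_{(2)}^p\le2\varphi_{(1)}^{p+1-\sigma}\varphi_{(2)}^\sigma .
$$
Where $\varphi_i=\varphi_{(1)}$, this is Taylor's formula for $(1+\zeta)^p$. Elsewhere $\varphi_i\le\varphi_{(2)}$, and we bound the two terms on the left separately, using \eqref{eq:T}. By Lemma \ref{l:basic}(ii), the right-hand side has integral $O(\delta^\sigma)$. Therefore
$$
\int KT\,D_{i,l}\varphi_i=\sum_{j\ne i}p\int K\varphi_i^{p-1}\varphi_j\,D_{i,l}\varphi_i+o(\delta).
$$
The $j$-th summand is $O(\int B_i^{p_0}B_j)=O(\eps_{ij})$, and for $l=0$ we denote it by $b_{ij}\eps_{ij}$. This proves \eqref{eq:dmu} and \eqref{eq:da} with bounded $b_{ij}$.

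\medskip
\noindent{\bf Sign of the interactions.} Let $\mu_i\le\mu_j$. Since $\eps_{ij}\to0$, we have $\mu_i=o(\ell_j(a_i))$. As $|\nabla\ell_j|\lesssim1$, the wider bubble is almost constant on $\Omega_i$, namely $B_j=(1+o(1))\mu_i^{-k}\eps_{ij}$ there. Outside $\Omega_i$, H\"older's inequality, \eqref{eq:norms} and Lemma \ref{l:basic}(ii) give
$$
\int_{M\setminus\Omega_i}B_i^{p_0}B_j\le\Big(\int_{M\setminus\Omega_i}B_i^{2^*}\Big)^{1-\frac1\sigma}\Big(\int B_i^{2^*-\sigma}B_j^\sigma\Big)^{\frac1\sigma}\lesssim N^{-c}\eps_{ij}
$$
with $c=c(n)>0$. Rescaling on $\Omega_i$ and letting $N\to\infty$, we conclude that
$$
\frac{b_{ij}}{n(n-2)\alpha_i\alpha_j}\to p_0\int V^{p_0-1}V_0=-\int\big(kp_0V^{p_0}+y\cdot\nabla (V^{p_0})\big)=k\int V^{p_0}>0 .
$$
This completes the proof of Proposition \ref{p:exp}. \qed

\begin{thebibliography}{99}
\small

\bibitem{AB} M. Ahmedou, M. Ben Ayed, \emph{The Nirenberg problem on half spheres: a bubbling off analysis}, arXiv:2108.08608.

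\bibitem{ABE} M. Ahmedou, M. Ben Ayed, K. El Mehdi, \emph{Nirenberg problem on high dimensional spheres: blow up with residual mass phenomenon}, arXiv:2404.13341.

\bibitem{AM} A. Ambrosetti, A. Malchiodi, \emph{Perturbation methods and semilinear elliptic problems on $\R^n$}, Birkh\"auser, 2006.

\bibitem{Au} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. 55 (1976), 269--296.

\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. 182, Longman, 1989.

\bibitem{BC} A. Bahri, J.-M. Coron, \emph{The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. 95 (1991), 106--172.

\bibitem{BLR} A. Bahri, Y.Y. Li, O. Rey, \emph{On a variational problem with lack of compactness: the topological effect of the critical points at infinity}, Calc. Var. PDE 3 (1995), 67--93.

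\bibitem{BCCH} M. Ben Ayed, Y. Chen, H. Chtioui, M. Hammami, \emph{On the prescribed scalar curvature problem on 4-manifolds}, Duke Math. J. 84 (1996), 633--677.

\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CGY} S.-Y.A. Chang, M. Gursky, P. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. PDE 1 (1993), 205--229.

\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

\bibitem{KW} J. Kazdan, F. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. 10 (1975), 113--134.

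\bibitem{Li1} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, I}, J. Differential Equations 120 (1995), 319--410.

\bibitem{Li2} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, II}, Comm. Pure Appl. Math. 49 (1996), 541--597.

\bibitem{MM1} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: blow-up analysis}, Int. Math. Res. Not. (2021); arXiv:1812.09457.

\bibitem{MM2} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: subcritical blowing-up solutions}, J. Differential Equations 268 (2020); arXiv:1812.09461.

\bibitem{MM4} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: pinching and Morse theory}, arXiv:1909.03190.

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

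\bibitem{SZ} R. Schoen, D. Zhang, \emph{Prescribed scalar curvature on the $n$-sphere}, Calc. Var. PDE 4 (1996), 1--25.

\bibitem{So} S. Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 319--337.

\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

\bibitem{Tr} N. Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 265--274.

\end{thebibliography}

\end{document}
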